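\documentclass[12pt,a4paper]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\vfi}{\varphi}
\newcommand{\IR}{\mathbb{R}}
\newcommand{\IZ}{\mathbb{Z}}
\renewcommand{\labelenumi}{(\roman{enumi})}

\title{Chaos with zero entropy\\ for piecewise quadratic interval maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We build a unimodal interval map, made of finitely many polynomial pieces of degree one or two, which has the combinatorics of the Feigenbaum map and has a wandering interval. Its entropy is zero and it is chaotic in the senses of Wiggins and of Li-Yorke. This is impossible for polynomials and for piecewise linear maps without constant pieces. We also show that these two notions of chaos are equivalent for all piecewise monotone maps.
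\end{abstract}

\section{Introduction}

An \emph{interval map} is a continuous map $f$ of a compact interval $I$ into itself. It is \emph{piecewise monotone} (resp.\ \emph{piecewise polynomial}) if $I$ is a finite union of intervals on each of which $f$ is monotone (resp.\ polynomial). We compare positive topological entropy with the following two forms of chaos.

\begin{defi}
The map $f$ is \emph{Li-Yorke chaotic} if there is an uncountable set any two distinct points $x,y$ of which satisfy
$$\liminf_{n\to\infty}|f^n(x)-f^n(y)|=0<\limsup_{n\to\infty}|f^n(x)-f^n(y)|.$$
It is \emph{Wiggins chaotic} if there is a non empty closed set $Y$ with $f(Y)\subset Y$ on which $f$ is transitive and sensitive. Here \emph{transitive} means that any non empty open subset of $Y$ has an iterate meeting any other one. \emph{Sensitive} means that, for some $\eta>0$, every non empty open subset of $Y$ has an iterate of diameter at least $\eta$.
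\end{defi}

For general interval maps the picture is complete. The first implication below is due to Shihai Li \cite{Li}, and the rest is in \cite{Ru}.

\begin{theo}[Shihai Li, Ruette]\label{theo:known}
For interval maps, positive entropy implies Wiggins chaos, and Wiggins chaos implies Li-Yorke chaos. Neither implication can be reversed.
\end{theo}

The two counter-examples of \cite{Ru} are made of infinitely many linear pieces. Do the distinctions survive for maps given by finitely many formulas? This is a question about \emph{wandering intervals}, that is, non degenerate intervals whose iterates are pairwise disjoint and do not converge to a periodic orbit. Indeed, it follows from Sm\'{\i}tal's work \cite{Sm} that a Li-Yorke chaotic map of zero entropy has a wandering interval and is of \emph{type $2^\infty$}, which means that its periods are exactly the powers of $2$.

In two classical settings the three notions therefore coincide. A $C^2$ map with non flat critical points, for instance a polynomial, has no wandering interval, by a theorem of Martens, de Melo and van Strien \cite{MMS} extending work of Guckenheimer and others (see \cite[Chap.~IV]{MS}). A piecewise linear map without constant pieces is never of type $2^\infty$ \cite{MT,JS}. The published examples of chaos with zero entropy that we know have infinitely many pieces \cite{Sm,Ru}, or a constant piece or a flat critical point \cite{MiS}, or are merely $C^1$ away from their critical points \cite{Ji}.

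Piecewise polynomial maps escape the theorem of \cite{MMS} because a critical point may have different orders on its two sides. Blokh asked whether such an asymmetry can produce a wandering interval (see \cite[\S IV.11]{MS} and \cite{CD}). Kozlovski and van Strien \cite{KS} showed that it cannot for unimodal maps of type $2^\infty$ whose turning point has orders $1$ and $\beta$. Olivares-Vinales and Shen \cite{OS} then excluded wandering intervals for unimodal maps whose only singular point is an asymmetric turning point. Our main result shows that this fails once other singular points are allowed, even for the simplest infinitely renormalizable combinatorics.

\begin{theo}\label{theo:main}
There exists a unimodal interval map $f$, made of finitely many polynomial pieces of degree $1$ or $2$, such that
\begin{enumerate}
\item $f$ is of type $2^\infty$, and in particular has zero entropy,
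\item $f$ has a wandering interval,
\item $f$ is Wiggins chaotic, and hence Li-Yorke chaotic.
\end{enumerate}
\end{theo}

The proof occupies Sections~\ref{sec:criterion} and~\ref{sec:construction}. If the degree is not restricted, five pieces are enough, and the wandering interval can fill all but an arbitrarily small proportion of $I$.

The other distinction in Theorem~\ref{theo:known} does need infinitely many pieces, as we show in Section~\ref{sec:monotone}.

\begin{theo}\label{theo:monotone}
A piecewise monotone interval map is Li-Yorke chaotic if and only if it is Wiggins chaotic.
\end{theo}

Together with \cite{MT,JS}, these two theorems settle the relations between the three notions in every degree.

\begin{cor}
Let $d\geq1$, and consider the piecewise polynomial interval maps of degree at most $d$ without constant pieces. In this class Li-Yorke chaos and Wiggins chaos are equivalent. They are equivalent to positive entropy if and only if $d=1$.
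\end{cor}

In Theorem~\ref{theo:main} the combinatorics is imposed, so one cannot design long orbits that shrink an interval at will. We use instead the location of three singular points in the attractor, each of them linear on one side and critical on the other. Doubly exponential scales, and the use of a linear side to control distortion, already appear in \cite{KS}. Our distortion bound is Denjoy's argument of adding variations over disjoint intervals, and we select parameters by means of Holszty\'nski's universal maps \cite{Ho}.

Our map is Lipschitz but has corners, and the proof needs them. We do not know whether a piecewise polynomial example can be of class $C^1$.

\section{Li-Yorke chaos implies Wiggins chaos for piecewise monotone maps}\label{sec:monotone}

We write $\omega(x,f)$ for the set of limit points of the orbit of $x$. We need the following result of \cite{Sm}. It combines Theorem~2.2 and Lemma~2.3 of \cite{Ru}, since non separable points cannot lie in disjoint periodic intervals.

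\begin{theo}[Sm\'{\i}tal]\label{theo:smital}
Let $f$ be a Li-Yorke chaotic interval map of zero entropy. There are a point $x_0$ and intervals $L_n^i$ ($n\geq0$, $i\in\IZ/2^n\IZ$) with the following properties. For each $n$ the intervals $L_n^i$ are pairwise disjoint and cover $\omega(x_0,f)$. One has $f(L_n^i)=L_n^{i+1}$ and $L_{n+1}^i\subset L_n^{i\bmod 2^n}$. Some two distinct points of $\omega(x_0,f)$ lie in a common $L_n^i$ for every $n$.
\end{theo}

\begin{proof}[Proof of Theorem~\ref{theo:monotone}]
By Theorem~\ref{theo:known} we only have to show that a piecewise monotone, Li-Yorke chaotic map $f$ of zero entropy is Wiggins chaotic. We use the notation of Theorem~\ref{theo:smital}.

The interval $L_n^i$ contains four intervals of level $n+2$, which $f^{2^n}$ permutes cyclically. The closure of the second from the left lies in $L_n^i$, hence so do all four closures. Thus, for each $2$-adic integer $z$, the \emph{fibre} $F_z=\bigcap_nL_n^{z\bmod 2^n}$ is a non empty compact interval, and $f(F_z)=F_{z+1}$. The fibres are pairwise disjoint and one of them is non degenerate. Let $M$ be a minimal subset of $\omega(x_0,f)$. It meets every fibre, and $f(M\cap F_z)=M\cap F_{z+1}$.

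We claim that some fibre contains two points of $M$. Suppose not. Let $F_z$ be non degenerate and let $m_k$ be the point of $M$ in $F_{z-k}$. Choose $u_0\in F_z\setminus M$, and then $u_{k+1}\in F_{z-k-1}$ with $f(u_{k+1})=u_k$. The point $u_k$ lies in a component $G_k$ of $\IR\setminus M$, one endpoint of which is $m_k$. The points $m_k$ are distinct, so each component occurs at most twice. Hence, for large $k$, the interval $G_k$ is bounded and $f$ is monotone on its closure.

Define the \emph{rank} of a bounded component as the least $n$ for which its endpoints lie in different intervals of level $n$. Only finitely many components have a given rank. Let $k$ be large, let $G_{k+1}$ have rank $n$, and let $m'$ be its endpoint other than $m_{k+1}$. Then $m_k$ and $f(m')$ lie in the same interval of level $n-1$. By monotonicity $u_k$ lies between them, hence so does $G_k$, and $G_k$ has rank at least $n$. The ranks of the $G_k$ are therefore bounded, a contradiction.

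So there are two distinct points $x,x'$ of $M$ in some fibre $F_z$. They are the images under $f^k$ of two points of $M\cap F_{z-k}$, and $|F_{z-k}|\to0$ by disjointness. Thus $f|_M$ is not equicontinuous. A minimal system is transitive, and it is sensitive unless it is equicontinuous \cite{AY}.
\end{proof}

\section{A criterion for Wiggins chaos with zero entropy}\label{sec:criterion}

The wandering interval will be $J=[-1,0]$. A \emph{pair} $(\vfi_0,\eps_0)$ consists of an increasing homeomorphism $\vfi_0$ of $\IR$ with $\vfi_0(-1)=0$ and a number $\eps_0>0$. Given a pair, define inductively
\begin{equation}\label{eq:rec}
\begin{aligned}
\eps_{n+1}&=\vfi_n(\eps_n)-2-\eps_n, & b_n&=\eps_n-\vfi_n(\eps_{n+1}),\\
\psi_n(t)&=\vfi_n(\eps_n)-\vfi_n(\eps_n-t),\qquad & \vfi_{n+1}&=\psi_n\circ\vfi_n.
\end{aligned}
\end{equation}
Evaluating $\vfi_{n+1}$ at $\eps_{n+1}$ gives
\begin{equation}\label{eq:b}
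\vfi_n(b_n)=\eps_n-\eps_{n+2}.
\end{equation}
Put $K_n=[-1,\eps_n]$, $g_n=1+\eps_n-\vfi_n$ and $R_n=|g_n|-1$.

\begin{defi}
The pair is \emph{good} if $0<\eps_{n+1}<b_n$ for all $n\geq0$ and $\eps_n\to0$.
\end{defi}

\begin{prop}\label{prop:good}
If the pair is good, then $f=R_0|_{K_0}$ is a unimodal interval map satisfying (i), (ii) and (iii) of Theorem~\ref{theo:main}.
\end{prop}

\begin{proof}
We have $\eps_{n+1}<b_n<\eps_n$. On $K_n$ the map $g_n$ decreases from $1+\eps_n$ to $-1-\eps_{n+1}$, so $R_n$ is a unimodal map of $K_n$ into itself. By (\ref{eq:b}), $g_n(b_n)>0$. Hence $R_n=\eps_n-\vfi_n$ on $[-1,b_n]$, and $R_n$ maps $K_{n+1}$ onto $S_n=[b_n,\eps_n]$. From (\ref{eq:rec}) we get $g_n\circ R_n=-g_{n+1}$ on $K_{n+1}$. Thus $R_n^2=R_{n+1}$ on $K_{n+1}$ and $R_n(S_n)\subset K_{n+1}$. By induction,
\begin{equation}\label{eq:return}
f^{2^n}=R_n\quad\mbox{and}\quad g_0\circ f^{2^n-1}=(-1)^ng_n\quad\mbox{on }K_n.
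\end{equation}
In particular $f^{2^n-1}$ is injective on $K_n$. So, for $0\leq k<2^n$, the sets $f^k(K_{n+1})$ and $f^{k+2^n}(K_{n+1})=f^k(S_n)$ are disjoint subsets of $f^k(K_n)$. By induction the intervals $f^k(K_n)$, $0\leq k<2^n$, are pairwise disjoint. Since $J\subset K_n$ for all $n$, the iterates of $J$ are pairwise disjoint.

Consider a periodic orbit of $R_n$, of period $q$. If it meets $K_{n+1}\cup S_n$, then $q$ is twice a period of $R_{n+1}$. Otherwise it lies in $(\eps_{n+1},b_n)$, where $R_n$ is decreasing, and $q\leq2$. By induction on $q$, all periods are powers of $2$, which implies that the entropy is zero \cite[p.~218]{BC}. A fixed point of $R_n$ in $K_n$ has period $2^n$ for $f$. This proves (i).

The points $x_n=f^{2^n}(0)$ belong to $S_n$, so they tend to $0$. Hence $Y=\omega(0,f)$ contains the infinite orbit of $0$, and $f|_Y$ is transitive. It also follows that the iterates of $J$ do not converge to a periodic orbit, which proves (ii).

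Let $w_\pm=g_0^{-1}(\pm1)$ and $\Delta=|w_+-w_-|>0$. As $g_n(0)=1+x_n\to1$, Equation~(\ref{eq:return}) shows that $f^{2^n-1}(0)$ tends to $w_+$ along even $n$ and to $w_-$ along odd $n$. Since $f^{2^n-1}(x_n)=f^{2^{n+1}-1}(0)$, we obtain
$$|f^{2^n-1}(x_n)-f^{2^n-1}(0)|\longrightarrow\Delta .$$
A non empty open subset of $Y$ contains some $f^k(0)$, hence also $f^k(x_n)$ for all large $n$. So it has an iterate of diameter at least $\Delta/2$. This proves (iii).
\end{proof}

The next lemma lowers the degree by undoing one period doubling. Let $\mathcal Q$ be the set of increasing homeomorphisms between compact intervals that are piecewise polynomial of degree at most $2$.

\begin{lem}\label{lem:degree}
Let $(\vfi_0,\eps_0)$ be a good pair such that $\vfi_0|_{K_0}$ is a composite of $2N$ elements of $\mathcal Q$. Then there is a good pair $(\vfi,\eps)$ such that $\vfi|_{[-1,\eps]}$ is a composite of $N$ elements of $\mathcal Q$.
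\end{lem}

\begin{proof}
Write $\vfi_0|_{K_0}=q\circ p$, where $p$ maps $K_0$ onto $[0,1]$ and each of $p,q$ is a composite of $N$ elements of $\mathcal Q$. Let $\eps=\eps_0+2$ and define
$$\vfi=p\ \mbox{ on }K_0,\qquad \vfi(x)=2+\eps+\eps_0-q(\eps-x)\ \mbox{ on }[\eps-1,\eps].$$
Then $\vfi(\eps-1)=\eps-\eps_1>1=\vfi(\eps_0)$. On each of the two intervals $\vfi$ is a composite of $N$ elements of $\mathcal Q$. Translate the intermediate intervals so that those of the first chain lie strictly to the left of those of the second, and extend each of the $N$ factors affinely across the gap. This defines $\vfi$ on $[-1,\eps]$, and we extend it to a homeomorphism of $\IR$.

One application of (\ref{eq:rec}) to $(\vfi,\eps)$ gives the number $\eps_0$, the value $b=\eps-1>\eps_0$, and a map equal to $q\circ p$ on $K_0$. The conditions defining a good pair involve $\vfi_0$ only on $K_0$, so $(\vfi,\eps)$ is good.
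\end{proof}

\section{Wiggins chaos does not imply positive entropy for piecewise quadratic maps}\label{sec:construction}

Fix $\beta=2^{20}$, $\theta=2^{30}$ and $\delta=1/(10\beta)$, and let
$$h(x)=x\ \mbox{ for }x\geq0,\qquad h(x)=-|x|^\beta\ \mbox{ for }x\leq0.$$
We call the two half-lines the \emph{linear side} and the \emph{critical side} of $h$. This section proves the following statement.

\begin{prop}\label{prop:exist}
There are increasing affine maps $A_0,\dots,A_3$ and an arbitrarily small $\eps_0>0$ such that $(A_3\circ h\circ A_2\circ h\circ A_1\circ h\circ A_0,\ \eps_0)$ is a good pair.
\end{prop}

Here is the idea. Every $\vfi_n$ will again be written with three occurrences of $h$. The interval $J$ lies on the critical side of all three and is crushed. Near $\eps_n$ all three are linear and $\vfi_n$ has a huge slope $\kappa$, which period doubling squares. If an image of $J$ lies at distance $y$ from a singular point, the critical side of this point is negligible only until $\kappa$ reaches $y^{1-\beta}$. At that moment we make the singular point fall into $S_n$, next to a later image of $J$, where it starts work again. Two of the singular points take turns in this way, each meeting an image of $J$ much longer than $y$. The third meets images of $J$ much shorter than $y$. It multiplies their length by about $y^{\beta-1}$, and this extra contraction keeps the process going.

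\medskip\noindent\textbf{Notation.} The construction depends on a large number $\Lambda$. We write $X\lesssim Y$ or $X=O(Y)$ if $|X|\leq CY$ for an absolute constant $C$ (recall that $\beta$ is fixed), and $X\asymp Y$ if $X\lesssim Y\lesssim X$. The symbol $o(\cdot)$ refers to $\Lambda\to\infty$, uniformly in the parameters and in the step of the construction. All inequalities are meant for $\Lambda$ large enough. Estimates on derivatives are meant outside the finitely many corners.

\subsection{Selecting parameters}

The pair $(\vfi_0,\eps_0)$ will depend continuously on a parameter in $[0,1]^4$. We pass to smaller and smaller compact sets of parameters, always keeping four quantities at our disposal.

\begin{defi}
Let $P$ be a compact metric space, and let $X_k,u_k,v_k$ ($1\leq k\leq4$) be continuous functions on $P$ with $u_k<v_k$ and $u_k\leq X_k\leq v_k$. Put $t_k=(X_k-u_k)/(v_k-u_k)$. We say that the $X_k$ are \emph{free}, with \emph{windows} $[u_k,v_k]$, if every continuous map $P\to[0,1]^4$ agrees with $(t_1,\dots,t_4)$ at some point.
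\end{defi}

This says that $(t_1,\dots,t_4)$ is universal in the sense of \cite{Ho}, and it implies that $P\neq\emptyset$. By Brouwer's theorem the coordinates on $[0,1]^4$ are free.

\begin{lem}\label{lem:exchange}
Let $X_1,\dots,X_4$ be free on $P$, and let $Y$ and $u<v$ be continuous functions on $P$. Suppose that $Y\leq u$ wherever $X_1$ is at one end of its window, and $Y\geq v$ wherever $X_1$ is at the other end. Then $Y,X_2,X_3,X_4$ are free on $P'=\{u\leq Y\leq v\}$, the window of $Y$ being $[u,v]$.
\end{lem}

\begin{proof}
Let $F=(Y-u)/(v-u)$. Replacing $t_1$ by $1-t_1$ if necessary, we have $F\leq0$ where $t_1=0$ and $F\geq1$ where $t_1=1$. Extend a given continuous map $(r_1,\dots,r_4)\colon P'\to[0,1]^4$ to $P$ by Tietze's theorem. There is a point of $P$ at which $t_k=r_k$ for $k\geq2$ and
$$t_1=\max\bigl(0,\min(1,t_1+r_1-F)\bigr).$$
In each of the cases $t_1=0$, $0<t_1<1$ and $t_1=1$, this forces $F=r_1$. The point therefore belongs to $P'$ and is the one required.
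\end{proof}

When we apply this lemma we say that we \emph{exchange} $X_1$ for $Y$, and we replace $P$ by $P'$. The case $Y=X_1$ allows us to \emph{shrink} a window.

\subsection{Admissible families}

Suppose that, on a compact set of parameters $P$,
$$\vfi_n=A_3\circ h\circ A_2\circ h\circ A_1\circ h\circ A_0,$$
where the $A_i$ are increasing homeomorphisms of $\IR$ depending continuously on the parameter. We call the three displayed occurrences of $h$ the \emph{passages}, numbered from right to left. Their \emph{entry maps} are given by $H_1=A_0$ and $H_{i+1}=A_i\circ h\circ H_i$; we also put $H_4=\vfi_n$. For $i=1,2,3$ let
$$\xi_i=H_i^{-1}(0),\qquad y_i=-H_i(0),\qquad j_i=|H_i(J)|.$$
We call $\xi_i$ the \emph{position} of the passage. Further, let
$$\xi=\max_i\xi_i,\qquad s=\eps_n-\xi,\qquad D_0=[0,\eps_n],\qquad D_i=h(H_i(K_n))\quad(1\leq i\leq3).$$
Note that $D_0$ leaves out $J$, whereas $D_1,D_2,D_3$ contain the images of $J$. Finally, define the intervals
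$$W(Q)=\{y>0 : |(\beta-1)\log(1/y)-Q|\leq\delta Q\}.$$

\begin{defi}
Let $Q,Q_1,Q_2,Q_3$ be of the form $2^m\Lambda$ with $m\geq0$, the $Q_i$ being distinct and at least $Q$. We say that $(P,n)$, with the above factorization, is \emph{admissible at time $Q$ with deadlines $(Q_1,Q_2,Q_3)$} if the following hold on $P$.
\begin{itemize}
\item[(a)] The functions $\eps_{n+1},y_1,y_2,y_3$ are free, with windows $[0,(\xi+\eps_n)/2]$, $W(Q_1)$, $W(Q_2)$, $W(Q_3)$.
\item[(b)] $\xi_i<\eps_n$ and $e^{-1.1Q_i/\beta}\leq\xi_i\leq e^{-0.9Q_i/\beta}$ for $i=1,2,3$.
\item[(c)] Each $A_i$ is $C^1$ on $D_i$ with positive derivative. The sum $V$ of the total variations of the functions $\log A_i'$ on $D_i$ is at most $1-2/Q$.
\item[(d)] The slopes $\sigma_i=H_i'(\eps_n)$ and $\kappa=\sigma_4$ satisfy
$$|\log\kappa-Q|\leq\delta Q/2-\sqrt Q,\qquad |\log\sigma_i|\leq2Q\quad(i=1,2,3).$$
\end{itemize}
\end{defi}

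By (b), a later deadline means a much smaller position:
\begin{equation}\label{eq:order}
\xi_k\leq e^{-0.7Q_i/\beta}\xi_i\quad\mbox{if }Q_k>Q_i.
\end{equation}

\begin{lem}\label{lem:slopes}
Let $(P,n)$ be admissible at time $Q$, and put $d_i=h'\circ H_i$ for $i=1,2,3$.
\begin{enumerate}
\item $H_i'\asymp\sigma_i\prod_{k<i}d_k$ on $[0,\eps_n]$ for $1\leq i\leq4$, and $A_i'\asymp\sigma_{i+1}/\sigma_i$ on $D_i$ for $1\leq i\leq3$.
\item $d_i=1$ on $(\xi_i,\eps_n]$, and $d_i\leq\beta y_i^{\beta-1}\leq1$ on $[0,\xi_i)$. On $[0,\xi_i/2]$ one has $|H_i|\asymp y_i$ and $d_i\asymp y_i^{\beta-1}$.
\item If $Q_i\geq2Q$, then $y_i^{\beta-1}\xi_i=o(\kappa^{-2})$.
\item If $\vfi_n(0)\leq e^{-4Q}$, then $s\asymp1/\kappa$.
\end{enumerate}
\end{lem}

\begin{proof}
The point (i) follows from the chain rule and $V\leq1$. The first sentence of (ii) is clear. We prove the second by induction on $i$. Let $k<i$. By (\ref{eq:order}), either $\xi_k\geq4\xi_i$ and $d_k\asymp y_k^{\beta-1}$ on $[0,\xi_i]$, or $\xi_k\leq\xi_i/4$ and $d_k\leq1$ with equality on $[\xi_i/2,\xi_i]$. So, on $[\xi_i/2,\xi_i]$, the derivative $H_i'$ is comparable to its supremum over $[0,\xi_i]$. Hence $|H_i(\xi_i/2)|\asymp y_i$, as required.

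By (a), (b) and (d),
$$y_i^{\beta-1}\xi_i\leq e^{-(1+0.8/\beta)Q_i}\quad\mbox{and}\quad\kappa\leq e^{(1+0.05/\beta)Q}.$$
This gives (iii). If $\xi=\xi_i$, it also gives $\vfi_n(\xi)\lesssim\vfi_n(0)+\kappa y_i^{\beta-1}\xi_i=o(1)$ under the assumption of (iv). Since $2\leq\vfi_n(\eps_n)\leq2+2\xi+2s$ and $\vfi_n'\asymp\kappa$ on $(\xi,\eps_n]$, the point (iv) follows.
\end{proof}

\subsection{Ordinary doublings}

The first lemma will be used both at level $n$ and at level $n+1$.

\begin{lem}\label{lem:doubling}
Let $\zeta$ be a continuous function on $P$ with $0<\zeta<\eps_m=o(1)$, and let $r=\eps_m-\zeta$. Suppose that $\eps_{m+1}$ is one of four free variables, with window $[0,\zeta+r/2]$, and that
$$\vfi_m(\zeta)=o(1/\kappa),\qquad\vfi_m'\lesssim\kappa\mbox{ on }[\zeta,\eps_m],\qquad\vfi_m'\asymp\kappa\mbox{ on }[\zeta,\zeta+r/2].$$
Then $\eps_{m+1}$ can be exchanged for $\eps_{m+2}$, with window $[0,(\zeta+\eps_{m+1})/2]$, in such a way that afterwards
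$$\zeta<\eps_{m+1}<b_m\quad\mbox{and}\quad\eps_{m+1}-\zeta\lesssim\kappa^{-2}.$$
\end{lem}

\begin{proof}
Since $\vfi_m(\eps_m)-\vfi_m(\zeta)\asymp1$, we have $r\asymp1/\kappa$. The point $x=\vfi_m^{-1}(r)$ thus satisfies $0<x-\zeta\lesssim\kappa^{-2}$. Shrink the window of $\eps_{m+1}$ to $[\zeta,x]$.

If $\eps_{m+1}=\zeta$, then $\vfi_{m+1}(\eps_{m+1})=\psi_m(\vfi_m(\zeta))=o(1)$, so $\eps_{m+2}<0$. If $\eps_{m+1}=x$, then $b_m=\zeta$, and (\ref{eq:b}) gives $\eps_{m+2}=\eps_m-\vfi_m(\zeta)\geq\zeta+r/2$. So we can make the exchange.

Afterwards $\zeta<\eps_{m+1}\leq x$, whence $b_m\geq\zeta$ and $\eps_{m+2}<\eps_{m+1}$. By (\ref{eq:rec}) and (\ref{eq:b}),
$$\vfi_m(\eps_{m+1})-\vfi_m(b_m)=\eps_{m+2}-b_m<\eps_{m+1}-b_m.$$
As $\vfi_m'>1$ on $[\zeta,x]$, this excludes $b_m\leq\eps_{m+1}$.
\end{proof}

\begin{lem}\label{lem:ordinary}
Let $(P,n)$ be admissible at time $Q$, with all deadlines at least $2Q$ and with $\vfi_n(0)\leq e^{-4Q}$. Then there is a compact set $P'\subset P$ on which $0<\eps_{n+1}<b_n$, and such that $(P',n+1)$ is admissible at time $2Q$ with the same entry maps $H_1,H_2,H_3$ and the same deadlines.
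\end{lem}

\begin{proof}
By Lemma~\ref{lem:slopes}, $\vfi_n(\xi)=o(1/\kappa)$, and Lemma~\ref{lem:doubling} applies with $m=n$ and $\zeta=\xi$. Factorize $\vfi_{n+1}$ by replacing $A_3$ with $\psi_n\circ A_3$. Conditions (a) and (b) hold.

On $K_{n+1}$, the map $\vfi_{n+1}$ consists of two copies of $\vfi_n$, which act on the disjoint intervals $K_{n+1}$ and $[b_n,\eps_n]\subset(\xi,\eps_n]$. In the second copy all passages are on their linear side. Total variation is subadditive under composition and superadditive over disjoint intervals, so $V$ does not increase. This gives (c).

The new slopes are comparable to $\sigma_1,\sigma_2,\sigma_3$ and $\kappa^2$. This gives (d), because $2\sqrt Q-\sqrt{2Q}$ exceeds any absolute constant.
\end{proof}

\subsection{Moving a singular point to a later image of $J$}

The next lemma is the heart of the construction. It treats a passage that has reached its deadline.

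\begin{lem}\label{lem:release}
Let $(P,n)$ be admissible at time $Q$, with $\vfi_n(0)\leq e^{-4Q}$. Suppose that we are in one of the following cases.
\begin{itemize}
\item[(I)] The deadlines are $(Q,\theta Q,\theta Q/2)$. We then put $i=1$ and $Q_*=\theta^2Q$.
\item[(II)] The deadlines are $(2Q,Q,2\theta Q)$, and $j_2\leq e^{-Q/\theta}y_2$. We then put $i=2$ and $Q_*=\theta Q$.
\end{itemize}
Then there is a compact set $P'\subset P$ on which $0<\eps_{m+1}<b_m$ for $m=n,n+1$, and such that $(P',n+2)$ is admissible at time $2Q$. Its first two passages have the entry maps and deadlines of the old passages other than $i$, in the same order. Its third passage has deadline $Q_*$, and its entry map $H_*$ satisfies
$$|H_*(J)|\lesssim\sigma_i\kappa\,\vfi_n(0).$$
\end{lem}

\begin{proof}
We have $\xi=\xi_i$. Write $y=y_i$, and let $\zeta$ be the larger of the two other positions. By (b), (\ref{eq:order}) and Lemma~\ref{lem:slopes}(iv), the three numbers $\zeta$, $s$ and $\vfi_n(0)$ are all at most $e^{-0.7Q/\beta}\xi$.

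\medskip\noindent\emph{Step 1. Giving the critical side a slope of order one.}
By Lemma~\ref{lem:slopes},
$$\vfi_n(\xi)-\vfi_n(0)\asymp\kappa y^{\beta-1}\xi.$$
At the lower end of $W(Q)$ one has $\kappa y^{\beta-1}\leq e^{-\delta Q/2}$, and at the upper end $\kappa y^{\beta-1}\geq e^{\delta Q/2}$. So $\rho=\eps_n-\vfi_n(\xi)$ is at least $\xi/2$ in the first case and at most $-\xi/2$ in the second. Exchange $y$ for $\rho$, with window $[-\xi/2,\xi/2]$.

Now $\vfi_n(\xi)\asymp\xi$, so $\kappa y^{\beta-1}\asymp1$. The other deadlines are at least $2Q$, and Lemma~\ref{lem:slopes} gives
\begin{equation}\label{eq:slopes}
\begin{gathered}
\vfi_n'\lesssim1\mbox{ on }[0,\xi),\qquad\vfi_n'\asymp1\mbox{ on }(\zeta,\xi/2],\qquad\vfi_n'\asymp\kappa\mbox{ on }(\xi,\eps_n],\\
\vfi_n(\zeta)=o(\kappa^{-2}).
\end{gathered}
\end{equation}
In particular $\psi_n'\asymp\kappa$ on $[0,s)$. Hence $\vfi_{n+1}(\zeta)=o(s)$ and $\vfi_{n+1}(0)=o(s^2)$.

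\medskip\noindent\emph{Step 2. The new passage.}
Let $a=\vfi_n^{-1}(s)$. By (\ref{eq:slopes}), $a>\zeta$ and $a-\zeta\asymp s$. Shrink the window of $\eps_{n+1}$ to $[a,a+s^2]$. Then
\begin{equation}\label{eq:bn}
0\leq\xi-b_n\lesssim s^2,
\end{equation}
so $0<\eps_{n+1}<\xi/2<b_n$. Define
$$U(x)=\eps_n-\vfi_n\bigl(\eps_{n+1}-\vfi_{n+1}(x)\bigr),\qquad H_*=H_i\circ U,\qquad y_*=-H_*(0).$$
From (\ref{eq:rec}) we get
\begin{equation}\label{eq:four}
\vfi_{n+2}=\vfi_n\circ U-\vfi_n(b_n).
\end{equation}

Let $x\in[-1,\zeta]$. Then $\eps_{n+1}-\vfi_{n+1}(x)=a+o(s)$ lies in $(\zeta,\xi/2]$, where $\vfi_n'\asymp1$. Also $U(x)$ lies in $[\xi/2,\eps_n]$, where $H_i'\asymp\sigma_i$. Therefore
\begin{equation}\label{eq:Hstar}
H_*(x)-H_*(x')\asymp\sigma_i\kappa\,\bigl(\vfi_n(x)-\vfi_n(x')\bigr)\qquad(-1\leq x'<x\leq\zeta).
\end{equation}
This gives the stated bound on $|H_*(J)|$.

In the same way, since $\xi=\eps_n-\vfi_n(a)$, the number $y_*=H_i(\xi)-H_i(U(0))$ is equal to $\eps_{n+1}-a-\vfi_{n+1}(0)$ times a positive factor comparable to $\sigma_i$. If $\eps_{n+1}=a$, then $y_*<0$. If $\eps_{n+1}=a+s^2$, then $y_*\geq e^{-5Q}>\max W(Q_*)$. Exchange $\eps_{n+1}$ for $y_*$, with window $W(Q_*)$.

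\medskip\noindent\emph{Step 3. Its position.}
Let $[x_0,x_1]$ be $[0,\xi_2/2]$ in case (I) and $[\xi_3,\xi_1/2]$ in case (II). On this interval $\vfi_n'\asymp(y_2y_3)^{\beta-1}$ in case (I), and $\vfi_n'\asymp y_1^{\beta-1}$ in case (II). Put $\tau=4Q_*/\theta$. By (\ref{eq:Hstar}) and (d),
$$H_*'\geq e^{-\tau}\mbox{ on }[x_0,x_1],\qquad H_*'\leq e^{\tau}\mbox{ on }[0,x_1].$$
As $\theta=1024\beta$, both numbers $y_*e^{\pm\tau}$ lie between $e^{-1.01Q_*/\beta}$ and $e^{-0.99Q_*/\beta}$. Moreover $x_0\leq e^{-1.8Q_*/\beta}$ and $x_1\geq e^{-Q_*/(2\beta)}$. Hence $\xi_*=H_*^{-1}(0)$ satisfies
$$y_*e^{-\tau}\leq\xi_*\leq x_0+y_*e^{\tau}<x_1<\zeta.$$
In particular $\xi_*$ obeys the two exponential bounds of (b) for the deadline $Q_*$.

\medskip\noindent\emph{Step 4. The second doubling.}
By (\ref{eq:b}), (\ref{eq:slopes}) and (\ref{eq:bn}),
$$\eps_{n+2}=\eps_n-\vfi_n(b_n)=\rho+O(s^2).$$
So we can exchange $\rho$ for $\eps_{n+2}$, with window $[0,(\zeta+\eps_{n+1})/2]$. By (\ref{eq:slopes}), $\vfi_{n+1}'\asymp\kappa$ on $(\zeta,a)$, and $\vfi_{n+1}'\lesssim1$ on the much shorter interval $(a,\eps_{n+1}]$. We also know that $\vfi_{n+1}(\zeta)=o(1/\kappa)$. Thus Lemma~\ref{lem:doubling} applies with $m=n+1$. It exchanges $\eps_{n+2}$ for $\eps_{n+3}$, with window $[0,(\zeta+\eps_{n+2})/2]$, and gives
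$$\zeta<\eps_{n+2}<b_{n+1},\qquad\eps_{n+2}<a.$$
Let $P'$ be the resulting set of parameters.

\medskip\noindent\emph{Step 5. Admissibility.}
By (\ref{eq:four}), the map $\vfi_{n+2}$ is a composite of four copies of $\vfi_n$ and of isometries. On $K_{n+2}$ these copies act successively on
$$T_1=K_{n+2},\qquad T_2=\eps_n-\vfi_n(T_1),\qquad T_3=[b_{n+1},\eps_{n+1}],\qquad T_4=\eps_n-\vfi_n(T_3).$$
These intervals are pairwise disjoint, because $\eps_{n+2}<b_{n+1}$ and $\eps_{n+1}<b_n$. Moreover
$$T_1\subset[-1,a),\qquad T_2\subset(\xi,\eps_n],\qquad T_3\subset(\zeta,\xi/2],\qquad T_4\subset[\xi/2,\eps_n].$$
So only three of the twelve passages meet their singular point. They are the two passages other than $i$ in the first copy, and passage $i$ in the fourth copy, whose entry map is $H_*$. We take these as the new passages and group all the remaining maps into new maps $A_0,\dots,A_3$. The largest new position is $\zeta$, and (a) and (b) have been checked.

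Of the nine absorbed passages, seven act on their linear side. The other two are passage $i$ on $T_1$ and on $T_3$, which act on the critical side, away from $0$. The old maps $A_k$ contribute at most $V$ to the new variation, since the four intervals are disjoint. It remains to bound the variation of $\log h'$ on $H_i(T_1\cup T_3)$.

By Lemma~\ref{lem:slopes}, $H_i'\lesssim\sigma_i$ and $|H_i|\asymp y\asymp\sigma_i\xi$ on $[0,\xi/2]$. So the variation on $H_i([0,\eps_{n+1}])$ is
$$O(\eps_{n+1}/\xi)=O(e^{-0.7Q/\beta}).$$
In case (I), passage $1$ of the first copy is absorbed into the new $A_0$, so the part $H_1(J)$ is not counted. In case (II), the part $H_2(J)$ contributes at most $\beta j_2/y_2\leq\beta e^{-Q/\theta}$. In both cases $V$ increases by less than $1/Q$, which gives (c).

Finally we compute slopes at $\eps_{n+2}$. As $\eps_{n+2}>\zeta>\xi_*$, the four copies have slopes comparable to $1$, $\kappa$, $1$ and $\kappa$. Hence the new $\kappa$ is comparable to $\kappa^2$. The slope of an old entry map $H_k$ becomes comparable to $\sigma_k$ if $k<i$, and to $\sigma_k/\kappa$ if $k>i$. The slope of $H_*$ is comparable to $\sigma_i\kappa$. This gives (d) at time $2Q$.
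\end{proof}

\subsection{The interval $J$ survives}

The previous lemmas assume that $\vfi_n(0)=|\vfi_n(J)|$ is small. We now check that this assumption reproduces itself. Say that $(P,n)$ is \emph{ready at time $L$} if it is admissible at time $L$ with deadlines $(L,\theta L,\theta L/2)$, and if $j_2\leq e^{-L/3}$ on $P$.

\begin{lem}\label{lem:stage}
Let $(P,n)$ be ready at time $L$. Then there is a compact set $P'\subset P$ on which $0<\eps_{m+1}<b_m$ for $n\leq m<n+32$, and such that $(P',n+32)$ is ready at time $\theta L$.
\end{lem}

\begin{proof}
Since $y_2\leq e^{-1000L}$, the interval $H_2(J)$ lies in $[-2e^{-L/3},0]$. By Lemma~\ref{lem:slopes}(i) and (d),
$$j_3\lesssim e^{4L}(2e^{-L/3})^\beta,\quad\mbox{so that}\quad j_3\leq e^{-\beta L/4}.$$
On the other hand $y_3\geq e^{-600L}$. Hence
\begin{equation}\label{eq:far}
j_3\leq e^{-L}y_3.
\end{equation}
Thus $h'\lesssim y_3^{\beta-1}$ on $H_3(J)$, and $\vfi_n(0)\lesssim e^{4L}y_3^{\beta-1}j_3$. It follows that
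$$\vfi_n(0)\leq y_3^{\beta-1}\leq e^{-(1-\delta)\theta L/2}.$$

We may therefore apply case (I) of Lemma~\ref{lem:release}. We reach level $n+2$ at time $2L$, with deadlines $(\theta L,\theta L/2,\theta^2L)$. For the new third passage, the bound on $|H_*(J)|$ gives
\begin{equation}\label{eq:gain}
j_3\leq e^{4L-(1-\delta)\theta L/2}\leq e^{-\theta L/3},
\end{equation}
and $y_3$ is smaller than $e^{-\theta L/3}$ too. As long as this passage remains the third one, at any level $m$ and any time $Q\leq\theta L/2$ we have
$$\vfi_m(0)\lesssim e^{4Q}(2e^{-\theta L/3})^\beta,\quad\mbox{so that}\quad\vfi_m(0)\leq e^{-4Q}.$$
Consequently we can apply Lemma~\ref{lem:ordinary} $28$ times, and reach level $n+30$ at time $Q=\theta L/2$.

The deadlines are now $(2Q,Q,2\theta Q)$. The second passage is the one that satisfies (\ref{eq:far}), so case (II) of Lemma~\ref{lem:release} applies. We reach level $n+32$ at time $\theta L$, with deadlines $(\theta L,\theta^2L,\theta^2L/2)$. The second passage is now the one that satisfies (\ref{eq:gain}), so the family is ready at time $\theta L$.
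\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:exist}]
Take as parameter
$$(t,y_1,y_2,y_3)\in P_0=[0,1]\times W(\Lambda)\times W(\theta\Lambda)\times W(\theta\Lambda/2),$$
which we identify with $[0,1]^4$. Let $A_0,A_1,A_2,A_3$ be affine, with slopes $1$, $e^{-\Lambda/2}$, $1$, $e^{3\Lambda/2}$. Their constant terms are determined successively by $H_i(0)=-y_i$ for $i=1,2,3$, and by $\vfi_0(-1)=0$. Then $\xi_1=y_1$ and $j_2\leq2e^{-\Lambda/2}\leq e^{-\Lambda/3}$.

On $[0,\xi_1/2]$ we have $e^{-2\Lambda}\leq H_2'\leq1$. Hence $y_2\leq\xi_2\leq e^{2\Lambda}y_2$. On the same interval $H_3'\leq1$, and $H_3'\geq e^{-2\Lambda}$ to the right of $\xi_2$. Hence $y_3\leq\xi_3\leq\xi_2+e^{2\Lambda}y_3$. This gives the exponential bounds of (b) for the deadlines $(\Lambda,\theta\Lambda,\theta\Lambda/2)$.

Next,
$$\vfi_0(\xi_1)\leq e^{3\Lambda/2}(2e^{-\Lambda/3})^\beta+\beta e^{\Lambda}y_1^{\beta}=o(1),$$
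and $\vfi_0$ has slope $e^\Lambda$ to the right of $\xi_1$. So there is a unique $\eps_0>\xi_1$ such that
$$\vfi_0(\eps_0)-2-\eps_0=t(\xi_1+\eps_0)/2.$$
It depends continuously on the parameter, and $\eps_0=o(1)$. The left-hand side is $\eps_1$, so (a) holds by Brouwer's theorem. Conditions (c) and (d) are obvious. Thus $(P_0,0)$ is ready at time $\Lambda$.

Lemma~\ref{lem:stage} now gives a decreasing sequence of non empty compact sets $P_k$ such that $(P_k,32k)$ is ready at time $\theta^k\Lambda$. Take a parameter in their intersection. Then $0<\eps_{n+1}<b_n$ for all $n$, so $(\eps_n)$ decreases. By (b) and Lemma~\ref{lem:slopes}(iv), $\eps_{32k}=\xi+s$ tends to $0$. The pair is good.
\end{proof}

By Proposition~\ref{prop:good}, this pair gives a map with properties (i)--(iii). It has five polynomial pieces, separated by $\xi_2<\xi_3<\xi_1$ and the turning point, and its wandering interval is $[-1,0]$ inside $[-1,\eps_0]$. It remains to lower the degree.

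\begin{proof}[Proof of Theorem~\ref{theo:main}]
The map $h$ is the $20$th iterate of the map equal to $x$ for $x\geq0$ and to $-x^2$ for $x\leq0$. So, for the pair of Proposition~\ref{prop:exist}, $\vfi_0|_{K_0}$ is a composite of $3\cdot20+4=2^6$ elements of $\mathcal Q$. Six applications of Lemma~\ref{lem:degree} give a good pair $(\vfi,\eps)$ with $\vfi|_{[-1,\eps]}\in\mathcal Q$. The map $f=|1+\eps-\vfi|-1$ on $[-1,\eps]$ is made of finitely many polynomial pieces of degree $1$ or $2$, and Proposition~\ref{prop:good} gives the remaining properties.
\end{proof}

\end{document}
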